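\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newcommand{\les}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mR}{\mathcal R}
\newcommand{\mG}{\mathcal G}
\newcommand{\mE}{\mathcal E}
\newcommand{\mB}{\mathcal B}
\newcommand{\bK}{\mathbf K}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\f}{\frac}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}

\title[Optimal loss of derivatives for Dirac operators]{Dispersive estimates with optimal loss of derivatives for massive Dirac operators in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

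\begin{document}

\begin{abstract}
Let $H$ be the massive Dirac operator in the plane with a measurable Hermitian potential of size $O(\la x\ra^{-\delta})$, $\delta>2$. If the thresholds are regular, we show that $e^{-itH}P_{ac}(H)\la H\ra^{-5/2}$ decays like $t^{-1}$ from $L^1$ to $L^\infty$, and like $t^{-1}(\log t)^{-2}$ between logarithmically weighted spaces. Earlier results needed more than $\f72$ derivatives, a continuous potential and, for the weighted bound, $\delta>5$. The exponent $\f52$ is optimal, even for small, continuous, compactly supported potentials. For potentials of class $C^s$, $0<s\le\f12$, the critical exponent is $\f52-s$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the time decay of solutions of the planar Dirac equation
$$
i\partial_t\psi=H\psi,\qquad H=D_m+V,\qquad D_m=-i\alpha\cdot\nabla+m\beta ,
$$
where $\psi(x,t)\in\C^2$, the mass $m$ is positive, and
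$$
\alpha_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\alpha_2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$
Our standing assumption is that
\begin{equation}\label{V}
V\text{ is measurable and Hermitian, and } |V(x)|\les\la x\ra^{-\delta}\text{ for some }\delta>2 .
\end{equation}
The essential spectrum of $H$ is then $(-\infty,-m]\cup[m,\infty)$. We call the threshold $\pm m$ \emph{regular} if $H\psi=\pm m\psi$ has no nonzero bounded solution. In the classification of \cite{EG2}, this means that there is no s-wave resonance, p-wave resonance or eigenfunction. We write $P_{ac}(H)$ for the absolutely continuous projection, and $w(x)=1+\log^+|x|$.

Erdo\u gan, Green and Toprak \cite{EGT} proved that, for regular thresholds and any $p>\f72$, the operator $e^{-itH}P_{ac}(H)\la H\ra^{-p}$ decays like $t^{-1}(\log t)^{-2}$ from $w^{-2}L^1$ to $w^2L^\infty$. They assume that $V$ is continuous and $\delta>5$. For $\delta>3$ they obtain the unweighted rate $t^{-1}$ with the same $p$. For the free equation, the critical exponent for the rate $t^{-1}$ is $p=2$. Our aim is to find the true exponent. The main result is the following.

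\begin{theorem}\label{th:main}
Assume \eqref{V}, and that $\pm m$ are regular. Then
\begin{equation}\label{eq:main}
\big\|w^{-2}e^{-itH}P_{ac}(H)\la H\ra^{-\f52}f\big\|_{L^\infty(\R^2)}\les\frac1{|t|\log^2|t|}\,\|w^2f\|_{L^1(\R^2)},\qquad |t|>2.
\end{equation}
\end{theorem}

It follows from two bounds on the kernel.

\begin{theorem}\label{th:kernel}
Under the same assumptions there is $\ka>0$ such that the kernel $U_t$ of $e^{-itH}P_{ac}(H)\la H\ra^{-\f52}$ satisfies
\begin{align}
|U_t(x,y)|&\les\la t\ra^{-1},\label{eq:unw}\\
|U_t(x,y)|&\les\frac{w(x)w(y)}{|t|\log^2|t|}+\frac{(\la x\ra+\la y\ra)^{\ka}}{|t|^{1+\ka/2}},\qquad|t|>2.\label{eq:wtd}
\end{align}
\end{theorem}

To get \eqref{eq:main}, use \eqref{eq:unw} when $\la x\ra+\la y\ra\ge|t|^{1/4}$ and \eqref{eq:wtd} otherwise. Regularity of the potential lowers the exponent, and half a derivative brings it arbitrarily close to the free one.

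\begin{theorem}\label{th:holder}
Assume in addition that $|V(x)-V(x')|\les|x-x'|^s\la x\ra^{-\delta}$ for $|x-x'|\le1$, where $0<s\le\f12$. Then \eqref{eq:main}--\eqref{eq:wtd} hold with $\la H\ra^{-p}$ in place of $\la H\ra^{-5/2}$, for every $p>\f52-s$.
\end{theorem}

These exponents cannot be improved, and neither can the power of $w$.

\begin{theorem}\label{th:sharp}
{\rm(i)} Let $0\le s\le\f12$. There are arbitrarily small, compactly supported, real scalar potentials $V\in C^s(\R^2)$ with regular thresholds for which both \eqref{eq:main} and \eqref{eq:unw} fail if $\la H\ra^{-5/2}$ is replaced by $\la H\ra^{-p}$, for every $0\le p<\f52-s$.

{\rm(ii)} For every $V$ satisfying \eqref{V}, and with any exponent $p\ge0$, the bound \eqref{eq:main} fails if $\|w^2f\|_{L^1}$ is replaced by $\|w^af\|_{L^1}$ with $a<2$.
\end{theorem}

Our large energy bounds use no hypothesis on the thresholds. Together with \cite[Theorem~3.1]{EGT}, they therefore also give \eqref{eq:unw} when $\delta>3$ and there are s-wave resonances only. We do not treat the endpoint $p=\f52-s$ for $s>0$, the range $\delta\le2$, or p-wave resonances and threshold eigenvalues.

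Pointwise decay for perturbed Dirac equations in three dimensions goes back to D'Ancona and Fanelli \cite{DF} and Boussa\"id \cite{Bo}. In the plane, Kopylova \cite{Ko} proved decay between weighted $L^2$ spaces. Erdo\u gan and Green \cite{EG2} proved the rate $t^{-1}$ from the Hardy space to $BMO$, again with $p>\f72$. That paper and \cite{EGT} build on the Schr\"odinger theory of \cite{Sc,EG1}. The massless case is treated in \cite{EGG2}, and Aharonov--Bohm fields and domain walls in \cite{CDYZ,EKS}. An excess loss of derivatives also appears in the known estimates for other first order perturbations, see \cite{CCV}. To our knowledge, the results of \cite{EGT} were so far the best for the present problem.

The proofs start from Stone's formula
\begin{equation}\label{stone}
e^{-itH}P_{ac}(H)=\frac1{2\pi i}\int_{|\lambda|>m}e^{-it\lambda}\,[\mR_V^+-\mR_V^-](\lambda)\,d\lambda,\qquad \mR_V^\pm(\lambda)=(H-\lambda\mp i0)^{-1}.
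\end{equation}
At small energies we work in a weighted Wiener algebra, in the spirit of Beceanu and Goldberg \cite{BG}, and subtract logarithms as in \cite{Sc}. At large energies the Born series gains nothing from one term to the next. The uniform limiting absorption principle of \cite{EGG} requires continuous $V$. We remove this assumption by a Carleman estimate of the kind used for magnetic Schr\"odinger operators, see \cite{MPS} and the references there.

The main step uses the fact that a wave from a point source stays close to the light cone, even in a rough potential. We prove this with multipliers related to those of \cite{Al,DR}. The parts of the two waves that lie near the cones of $x$ and $y$ then serve as trial functions in Schwinger's variational formula \cite{LS}, whose error is quadratic. An estimate for the flux through backward cones gives the endpoint $\f52$. The counterexample is a Fresnel zone plate, which focuses a plane wave of frequency $z$ to height $z^{1/2}$. As in Goldberg and Visan \cite{GV}, the failure is detected in the first Born term.

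Section~\ref{sec:res} contains the resolvent bounds. We prove \eqref{eq:unw} in Section~\ref{sec:unw} and \eqref{eq:wtd} in Section~\ref{sec:wtd}. Theorems~\ref{th:holder} and~\ref{th:sharp} are proved in Section~\ref{sec:sharp}. The energy estimates near a light cone are collected in Section~\ref{sec:cone}.

\section{Resolvent bounds near and away from the threshold}\label{sec:res}

The map $\psi\mapsto\alpha_1\overline\psi$ carries $H$ to $-(D_m-\alpha_1\overline V\alpha_1)$, so we only consider positive energies $\lambda=\sqrt{z^2+m^2}$, $z>0$. There $\mR_0^\pm=(D_m+\lambda)R_0^\pm(z^2)$, where the Schr\"odinger resolvent $R_0^\pm(z^2)$ has kernel $\pm\f i4H_0^\pm(z|u-u'|)$. We omit the superscript $+$.

Fix $0<\ka\le\f1{10}$ with $\delta\ge2+6\ka$, and put
$$
v(u)=\la u\ra^{-1-2\ka},\qquad\phi_y(u)=|u-y|,\qquad N=\la x\ra+\la y\ra .
$$
Thus $|V|\les\la u\ra^{-2\ka}v^2$. We write $\|\cdot\|$ for the $L^2$ norm in all variables, and $\|f\|_a=\|\la u\ra^af\|$ for the norm of $L^{2,a}$. We often use the elementary bounds
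\begin{equation}\label{elem}
\|\phi_y^{-1/2}\|_{-a}\les1\quad(a>\tfrac12),\qquad\|v\phi_y^{-1/2}\|\les\la y\ra^{-1/2}.
\end{equation}
A \emph{bump of length $L$} is a function supported in an interval of length $O(L)$ whose $j$-th derivative is $O(L^{-j})$ for each $j\ge0$. We fix a smooth nonincreasing $\zeta$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The parameter $\La$ is dyadic, and $z\approx\La$.

\subsection{Small energies}
Let $\mathcal A_\gamma$, $0\le\gamma\le1$, be the Banach algebra of functions $a(z)=\int e^{iz\rho}\,d\varpi(\rho)$ on $[\La/4,4\La]$, with the norm
$$
|a|_\gamma=\inf\int(1+\La|\rho|)^\gamma\,d|\varpi|(\rho).
$$
We have $|a|_\gamma\les\max_{j\le2}\La^j\|a^{(j)}\|_\infty$ and
\begin{equation}\label{tame}
|ab|_\gamma\les|a|_\gamma|b|_0+|a|_0|b|_\gamma .
\end{equation}
For \eqref{tame}, one extends $a$ and $b$ beyond the interval and uses subadditivity of the weight. All functions below satisfy their bounds on a larger interval as well, so a fixed cutoff provides an extension suitable for all the norms at once. We only use \eqref{tame} in this sense, and we abbreviate $|a|_\pm=|a|_{\f12\pm\ka}$.

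Let $\mathbf e=(1,0)^T$, $M_{11}=\mathbf e\mathbf e^T$ and, in this subsection, $r=|u-u'|$. As in \cite{EG2,EGT}, write
$$
\mR_0=\Gamma(z)M_{11}+\mG_0+E,\qquad \mG_0(u,u')=\frac{i\alpha\cdot(u-u')}{2\pi r^2}-\frac m\pi\log r\,M_{11},
$$
where $\Gamma(z)=-\f m\pi\log z+\text{const}$ comes from the leading term of the Hankel function. For $\La r\ge\f14$, the kernel of $\mR_0^\pm$ is $e^{\pm izr}$ times a symbol in $z$ of size $(\La r)^{-1/2}$. For $\La r\le\f14$ we use the series of $H_0^\pm$. With $\mE_0=\mR_0^+-\mR_0^-=\f i2(D_m+\lambda)J_0(zr)$, this gives for $\La\le1$
\begin{gather}
|\mR_0|_\pm\les\la\La r\ra^{\pm\ka}+\mathbf 1_{\La r\le1/4}\,(|\log\La r|+r^{-1}),\qquad|E|_\pm\les\La^\ka(r^\ka+r^{-1}),\label{free1}\\
|\mE_0|_\pm\les\la\La r\ra^{\pm\ka},\qquad|\mE_0-imM_{11}|_+\les(\La\la r\ra)^\ka.\label{free2}
\end{gather}

\begin{lemma}\label{lem:low}
Let $m$ be regular and $\La$ small. Then $1+V\mR_0$ is invertible on $Y=L^1(\la u\ra^\ka du)$, and $\mu_y=(1+V\mR_0)^{-1}V\mR_0(\cdot,y)$ satisfies
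\begin{equation}\label{mu1}
\int\la u\ra^\ka|\mu_y(u)|_\pm\,du\les\la\La y\ra^{\pm\ka}.
\end{equation}
If $\La\la y\ra\le1$, then also
\begin{equation}\label{mu2}
\Big|M_{11}\Big(1-\int\mu_y(u)\,du\Big)\Big|_+\les\frac{w(y)}{|\log\La|}.
\end{equation}
\end{lemma}

\begin{proof}
On $Y\oplus\C$ define $\mathcal P(\mu,a)=(\mu+V\mG_0\mu-aV\mathbf e,\int\mu_1)$, where $\mu_1$ is the first component. The map $u'\mapsto\la u'\ra^{-\ka}V\mG_0(\cdot,u')\in Y$ is continuous and vanishes at infinity. Hence $V\mG_0$ is compact and $\mathcal P$ is Fredholm of index zero.

Suppose $\mathcal P(\mu,a)=0$. Then $\psi=a\mathbf e-\mG_0\mu$ satisfies $\mu=V\psi$ and $H\psi=m\psi$. We have
\begin{equation}\label{log}
\big|\log(|u-u'|/\la u\ra)\big|\les\log(2+|u'|)+\log^-|u-u'| .
\end{equation}
Since $\int\mu_1=0$, this gives $|\psi|\les1+G*|\mu|$, where $G(u)=|u|^{-1}\mathbf 1_{|u|\le1}$. As $|\mu|\les|\psi|$, $\mu\in L^1$ and $G*G*G$ is bounded, $\psi$ is bounded. By regularity $\psi=0$, so $\mu=0$ and $a=0$. Thus $\mathcal P$ is invertible.

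With $a=-\Gamma\int\mu_1$, the equation $(1+V\mR_0)\mu=f$ becomes
$$
\mathcal P_z(\mu,a):=\mathcal P(\mu,a)+(VE\mu,\,a/\Gamma)=(f,0).
$$
A bounded operator on an $L^1$ space extends to functions with values in any Banach space. By \eqref{free1}, $\mathcal P_z-\mathcal P$ has norm $O(1/|\log\La|)$, both for fixed $z$ and on the $\mathcal A_{1/2\pm\ka}$-valued spaces. So $\mathcal P_z^{-1}$ is uniformly bounded on all of them.

Take $f=V\mR_0(\cdot,y)\xi$ with $\xi\in\C^2$ a unit vector. If $\La\la y\ra\ge1$, the singular part of \eqref{free1} contributes $O(\La^{-2}\la y\ra^{-2})$ to the norm of $f$, and \eqref{mu1} follows. If $\La\la y\ra\le1$, we set instead
$$
a=\Gamma\Big(\xi_1-\int\mu_1\Big)-\f m\pi\xi_1\log\la y\ra .
$$
Then
$$
\mathcal P_z(\mu,a)=\Big(V\big[(\mG_0+E)(\cdot,y)+\tfrac m\pi\log\la y\ra M_{11}\big]\xi,\ \ \xi_1-\frac{m\xi_1\log\la y\ra}{\pi\Gamma}\Big).
$$
The right side has norm $O(1)$, by \eqref{free1} and \eqref{log}. This proves \eqref{mu1}. It also gives $|a|_+\les1$, which implies \eqref{mu2}.
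\end{proof}

\subsection{Large energies}
Fix $z_0>0$, and let $K=K(z)=(D_0-z-i0)^{-1}$ be the massless free resolvent. It is bounded from $L^{2,a}$ to $L^{2,-a}$ for $a>\f12$, uniformly in $z\in\R$, see \cite[Section~3]{EGG}. We also use the classical fact that, for $z\ge z_0$ and $j\le2$, the $j$-th derivatives of $K$ and of $zR_0(z^2)$ are uniformly bounded between these spaces when $a>j+\f12$, see \cite{Ag,JK}. Let $\Delta_\ell$ be the difference operator in $z$ with step $0<\ell\le1$. Interpolation gives
\begin{equation}\label{diff}
\|\Delta_\ell^kK\|_{L^{2,a}\to L^{2,-a}}\les\ell^\gamma,\qquad0\le\gamma\le k\le2,\quad a>\tfrac12+\gamma .
\end{equation}
Since $|\phi_y(u)-|y||\le|u|$, the same holds for $e^{-iz\phi_y}Ke^{iz\phi_y}$, uniformly in $y$. The operator $\mR_0-K=(m\beta+\lambda-z)R_0(z^2)$ satisfies all these bounds with an extra factor $z^{-1}$.

\begin{lemma}\label{lem:lap}
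Let $\f12<a<\delta-\f12$. Then $(1+\mR_0V)^{-1}$ is bounded on $L^{2,-a}$ uniformly for $z\ge z_0$. The same is true of $(1+KV)^{-1}$ for all large $z$, with constants that depend on $V$ only through the bound \eqref{V}.
\end{lemma}

\begin{proof}
The operator $H$ has no eigenvalues with $|\lambda|>m$ \cite[Section~2.3]{BC}. Hence $\mR_V:L^{2,a}\to L^{2,-a}$, $a>\f12$, is bounded on compact subsets of $\{z>0\}$ \cite[Theorem~1.6]{GM}. Since $(1+\mR_0V)^{-1}=1-\mR_VV$ and $\mR_0-K=O(z^{-1})$, only the statement about $K$ remains.

Let $z'=z+i\eps$ with $0<\eps\le1$, $\psi=(D_0+V-z')^{-1}f$ and $h=f-V\psi$. Then $\eps\|\psi\|^2\le|\la f,\psi\ra|$. Let $\psi_1=\chi(|\nabla|/z)\psi$, where $\chi\in C_c^\infty(\f12,2)$ equals $1$ near $1$. Then $\|\psi-\psi_1\|\les z^{-1}\|h\|$ and
$$
(-\Delta-z^2)\psi_1=zh_1+(z'^2-z^2)\psi_1,\qquad h_1=z^{-1}(D_0+z')\chi(|\nabla|/z)h .
$$
Let $\varphi=\varphi_0(\la u\ra)$ with $\varphi_0'(s)=Ms^{-1-2\ka}$, so that $\varphi$ is bounded. Put $Z=e^\varphi\psi_1$ and $X=\nabla\la u\ra\cdot\nabla+\f12\Delta\la u\ra$. Then
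$$
e^\varphi(-\Delta-z^2)\psi_1=(-\Delta-z^2)Z+2\varphi_0'XZ+(\varphi_0''-\varphi_0'^2)|\nabla\la u\ra|^2Z .
$$
Pair this with $XZ$ and take real parts. Since $\nabla^2\la u\ra\ge\la u\ra^{-3}$ and $|\Delta^2\la u\ra|\les\la u\ra^{-3}$, the first term on the right gives at least $\|\nabla Z\|_{-3/2}^2-C\|Z\|_{-3/2}^2$. The second gives $2\int\varphi_0'|XZ|^2$, which we use to absorb the terms with $h_1$ and $\varphi_0''-\varphi_0'^2$. We obtain
$$
\|\nabla Z\|_{-3/2}^2\le\frac{z^2}M\|e^\varphi h_1\|_{1/2+\ka}^2+C_M\big(\|Z\|_{-3/2}^2+z^2|\la f,\psi\ra|\big).
$$
The maps $h\mapsto h_1$ and $\nabla\psi_1\mapsto z\psi_1$ are convolutions with Schwartz kernels at scale $z^{-1}$. Since $e^{\varphi(u)-\varphi(u')}\le1+C_M|u-u'|$, their norms on the weighted spaces above are bounded independently of $M$ once $z\ge z(M)$. Therefore, for large $z$,
$$
\|e^\varphi\psi\|_{-3/2}\le(CM^{-1/2}+C_Mz^{-1})\|e^\varphi h\|_{1/2+\ka}+C_M|\la f,\psi\ra|^{1/2}.
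$$
Now $\|e^\varphi V\psi\|_{1/2+\ka}\le C\|e^\varphi\psi\|_{-3/2}$. Choosing $M$ and then $z$ large, we get $\|\psi\|_{-3/2}\les\|f\|_{3/2}$. The identity $K_V=K-KVK+KVK_VVK$ for the perturbed resolvent $K_V$ extends this to all weights $a>\f12$. Finally we use $(1+KV)^{-1}=1-K_VV$ and let $\eps\to0$.
\end{proof}

Combining the lemma with \eqref{diff}, we find that for large $z$, uniformly in $y$,
\begin{equation}\label{hold}
z\mapsto ve^{-iz\phi_y}(1+KV)^{-1}e^{iz\phi_y}v^{-1}\quad\text{is bounded in }C^{\f12+\ka}
\end{equation}
as an operator on $L^2$. The same holds with $\mR_0$ in place of $K$ for $z\ge z_0$. On $z\approx\La$, the difference of the two functions is $O(\La^{-1})$ in $C^{1/2+\ka}$.

\section{The unweighted dispersive estimate}\label{sec:unw}

We insert a dyadic partition of unity in $z$ into \eqref{stone}.

\subsection{Small energies}
By the second derivative test and by integration by parts, a bump $b$ on $z\approx\La\le1$ satisfies
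$$
\Big|\int e^{i(z\rho-t\lambda)}b\,d\lambda\Big|\les\La^2\la t\La^2\ra^{-1/2},
$$
and the bound improves to $\La^2\la t\La^2\ra^{-2}$ when $|\rho|\ll|t|\La$. Hence
\begin{equation}\label{osclow}
\Big|\int e^{-it\lambda}b\,a\,d\lambda\Big|\les\La^2\la t\La^2\ra^{-1\mp\ka}\,|a|_\pm .
\end{equation}
The resolvent identity gives $\mR_V^+-\mR_V^-=((1+V\mR_0)^{-1})^*\mE_0(1+V\mR_0)^{-1}$. So this operator has kernel
\begin{equation}\label{EV}
\mE_V(x,y)=\iint(\delta_x-\mu_x)^*(u)\,\mE_0(u,u')\,(\delta_y-\mu_y)(u')\,du\,du' .
\end{equation}
By \eqref{free2} and \eqref{mu1}, using \eqref{tame} and $|\cdot|_0\le|\cdot|_-$ for the upper sign,
\begin{equation}\label{EVb}
|(\mE_V-\mE_0)(x,y)|_\pm\les\la\La N\ra^{\pm\ka}.
\end{equation}
The total contribution of $\mE_V-\mE_0$ is therefore at most a constant times
$$
\sum_{\La\le1}\frac{\La^2}{\la t\La^2\ra}\min\Big(\frac{\la\La N\ra}{\la t\La^2\ra},\frac{\la t\La^2\ra}{\la\La N\ra}\Big)^\ka\les\la t\ra^{-1}.
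$$
Indeed, the terms with $|t|\La^2\le1$ are $O(\La^2)$, and for the others $\la\La N\ra/(|t|\La^2)$ decreases at least geometrically in $\La$. The term $\mE_0$ is handled in the same way, with $|x-y|$ in place of $N$.

\subsection{Large energies: reduction to the massless resolvent}
Now let $\La\gtrsim1$, and let $b$ denote a bump of length $\La$ on $z\approx\La$. Put
$$
W=\La^3/|t| ,
$$
so that $|\partial_z^2(t\lambda)|\approx W^{-1}$. For a small $c_0>0$ we have
\begin{equation}\label{oschigh}
\Big|\int e^{i(z\rho-t\lambda)}b\,dz\Big|\les\begin{cases}W^{1/2}&\text{for all }\rho,\\ \La(\La|t|)^{-3}&\text{if }|\rho|\le2c_0|t|.\end{cases}
\end{equation}
The first bound also holds for shorter bumps. We use the bilinear form $[f,g]=\int f^T\alpha_2g\,du$. It satisfies $[Kf,g]=[f,Kg]$ and $[V'f,g]=[f,Vg]$, where $V'=\alpha_2V^T\alpha_2$ again obeys \eqref{V}.

Since $\mR_0(\cdot,y)\notin L^2_{loc}$, we first smooth the point masses. Let $\La'=C\La$ with $C$ large, and let $d_y$ be a column of $\La'^2(H-i\La')^{-2}(\cdot,y)$. The kernel of $(D_m-i\La')^{-1}$ is $O(|u-u'|^{-1}e^{-\La'|u-u'|/2})$. Summing the Neumann series, we get
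$$
|d_y(u)|\le\La'^2d(\La'(u-y)),\qquad\text{with }e^{|u|/4}d\in L^1\cap L^3\text{ and }d\text{ independent of }\La,y .
$$
The factor $\La'^{-4}(\lambda^2+\La'^2)^2$ can be absorbed into $b$. Thus each entry of the dyadic piece of $e^{-itH}P_{ac}\la H\ra^{-p}$ is a sum of two terms, of the form $\La^{-p}I_\La(t,x,y)$ and $\La^{-p}\overline{I_\La(-t,y,x)}$, where
$$
I_\La=\int e^{-it\lambda}b\,\la\mR_Vd_y,d_x\ra\,dz=\int e^{-it\lambda}b\,\Big(\la\mR_0d_y,d_x\ra-\La\,[g_x,V(1+\mR_0V)^{-1}g_y]\Big)dz .
$$
Here $g_y=\La^{-1/2}\mR_0d_y$, and $g_x$ is defined by $[g_x,f]=\La^{-1/2}\la\mR_0f,d_x\ra$. With $r=|u-u'|$, we have $|\partial_z^j(e^{-izr}\mR_0(u,u'))|\les\La^{1-j}((\La r)^{-1}+(\La r)^{-1/2})$. It follows that
\begin{equation}\label{symb}
|\partial_z^j(e^{-iz\phi_y}g_y)|\les\La^{-j}\phi_y^{-1/2},\qquad|\partial_z^j(e^{-iz\phi_x}g_x)|\les\La^{-j}\phi_x^{-1/2},\qquad j\ge0 .
\end{equation}
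Likewise $e^{-iz|x-y|}\la\mR_0d_y,d_x\ra$ is a symbol of size $\La\la\La(x-y)\ra^{-1/2}$. In particular $|I_\La|\les\La^2$, which settles $|t|\le1$.

We regard $z$ as dual to an auxiliary time $\rho$, and write $\widehat\psi(z,u)=\int e^{iz\rho}\psi(\rho,u)\,d\rho$. For a function $\psi$ \emph{centered at $y$} we use the delay $\tau$ behind the light cone:
$$
\tau=\rho-\phi_y(u),\qquad\psi[\tau](u)=\psi(\tau+\phi_y(u),u),\qquad\|\widehat\psi\|_{(y)}=\int\|v\psi[\tau]\|\,d\tau .
$$
By \eqref{oschigh},
\begin{equation}\label{wiener}
\Big|\int e^{-it\lambda}b\,[h,Vh']\,dz\Big|\les W^{1/2}\|h\|_{(x)}\|h'\|_{(y)} .
\end{equation}
For large $\La$ define
$$
T=V(1+KV)^{-1},\qquad J_\La=\int e^{-it\lambda}b\,[g_x,Tg_y]\,dz .
$$

\begin{lemma}\label{lem:red}
Let $|t|\ge1$.

{\rm(i)} If $N\le c_0|t|$, then $|I_\La|\les\La^2|t|^{-1-\ka}$.

{\rm(ii)} If $N\ge c_0|t|$, then $|I_\La|\les\La^3|t|^{-1}$, and $|I_\La+\La J_\La|\les\La^2|t|^{-1}$ for large $\La$.
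\end{lemma}

\begin{proof}
By \eqref{oschigh}, the free term contributes $O(\La^2|t|^{-3})$ if $|x-y|\le c_0|t|$, and $O(\La^2|t|^{-1})$ otherwise.

(i) Let $a_k=\f12+\ka+\f k2(1+\ka)$. By \eqref{symb} and \eqref{elem}, both $G_x=e^{-iz|x|}g_x$ and $G_y=e^{-iz|y|}g_y$ satisfy
\begin{equation}\label{reg}
\|\Delta_\ell^kG\|_{-a_k}\les\ell^{k(1+\ka)/2},\qquad k=0,1,2 .
\end{equation}
Let $F=(1+\mR_0V)^{-1}G_y$. Up to shifts of the arguments,
$$
(1+\mR_0V)\Delta_\ell^kF=\Delta_\ell^kG_y-\sum_{j=1}^k\binom kj(\Delta_\ell^j\mR_0)V\Delta_\ell^{k-j}F .
$$
Since $a_j+a_{k-j}\le\delta$, induction on $k$ with \eqref{diff} and Lemma~\ref{lem:lap} shows that $F$ satisfies \eqref{reg}. Hence $a=b\,[G_x,VF]$ obeys $|\Delta_\ell^2a|\les\ell^{1+\ka}$. So $a=a_1+O(|t|^{-1-\ka})$, where the Fourier transform of $a_1$ is $O(\La)$ and is supported in $[-c_0|t|,c_0|t|]$. Multiply by a wider bump and integrate against $e^{iz(|x|+|y|)-it\lambda}$. The second bound in \eqref{oschigh} applies to $a_1$, and (i) follows.

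(ii) Let $\chi$ be a bump of length $L$, with $1\les L\les\La$. Then $\|\chi g_x\|_{(x)}\les\la x\ra^{-1/2}$. A Hilbert space valued function in $H^{(1+\ka)/2}(\R)$ has an integrable Fourier transform, and $C^{1/2+\ka}$ functions are multipliers on that space. So \eqref{hold} gives
\begin{equation}\label{crude}
\|\chi(1+\mR_0V)^{-1}g_y\|_{(y)}\les L^{1/2}\la y\ra^{-1/2}.
\end{equation}
The same holds for $K$, and the difference of the two gains a factor $\La^{-1}$. Take $L=\La$ and apply \eqref{wiener}.
\end{proof}

Since $\La^{-5/2}\La=|t|^{-1/2}W^{-1/2}$, the next proposition completes the proof of \eqref{eq:unw}.

\begin{prop}\label{prop:end}
If $\La_0$ is large, then $\sum_{\La\ge\La_0}W^{-1/2}|J_\La|\les N^{-1/2}$.
\end{prop}

\subsection{Large energies: the endpoint estimate}
The forward solution of $(D_0-i\partial_\rho)\psi=f$ is
$$
\bK f(\rho)=i\int_{-\infty}^\rho e^{-i(\rho-\rho')D_0}f(\rho')\,d\rho',\qquad\widehat{\bK f}=K\widehat f .
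$$
It propagates with speed at most one, also when a potential is added. Let $P_\pm=P_\pm^y=\f12(1\pm\alpha\cdot\nabla\phi_y)$. These are the projections onto outgoing and incoming spinors.

\begin{defin}
A \emph{packet} centered at $y$, of width $\si$ and size $S$, is a function $\psi$ supported in $0\le\tau\le2\si$ such that $(D_0-i\partial_\rho)\psi=f_1+P_-f_2$ and
$$
\si^{1/2}\|v\psi\|+\|vP_-\psi\|+\si^{1/2}\|vf_1\|+\si\|vf_2\|\le S .
$$
If only the support condition and $\si^{1/2}\|v\psi\|\le S$ hold, we call $\psi$ a \emph{weak packet}.
\end{defin}

Let $L\ge1$ and $vg\in L^2(\R^2)$, and let $\omega$ be supported in $[0,1/L]$ with $|\omega|\les L$. The \emph{incident wave} $\psi^0[\tau]=\omega(\tau)g$ is a weak packet of width $1/L$ and size $O(\|vg\|)$. Let $\psi^1$ be the forward solution of $(D_0+V-i\partial_\rho)\psi^1=-V\psi^0$. All widths below are of the form $2^j/L$, $j\ge0$. The following lemma is proved in Section~\ref{sec:cone}. Its constants do not depend on $L$ or $y$, and its decompositions are obtained by cutoffs in $\tau$.

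\begin{lemma}\label{lem:pack}
{\rm(a)} For each $\eps>0$ there is $\tau_0\in(0,1]$ with the following property. If $8/L\le\si_0\le\tau_0$, then $\psi^{sc}=\zeta(\tau/\si_0)\psi^1$ is a sum, over $8/L\le\si\le\si_0$, of packets of width $\si$ and size $O((L\si)^\eps\|vg\|)$.

{\rm(b)} Let $\psi$ be a weak packet of width $\si\le1$ and size $1$, and let $U$ be a matrix function with $|U|\les v^2$. Then $\bK U\psi$ is a sum, over $\tilde\si\ge8\si$, of packets of width $\tilde\si$ and size $O(\la\tilde\si\ra^{-\ka})$.
\end{lemma}

Define the \emph{trial wave} $\psi^{tr}=\psi^0+\psi^{sc}$, its \emph{defect} $e=(1+\bK V)\psi^{tr}-\psi^0$, and $h$ by $\widehat h=\chi(1+KV)^{-1}\widehat e$. Here $\chi$ is a bump on $z\approx\La$ equal to $1$ on the support of $b$. By finite speed of propagation, $e=\psi^{sc}+\bK V\psi^{tr}$ vanishes for $\tau<\si_0$. So only packets of width at least $\si_0/2$ matter for its norm. Lemma~\ref{lem:pack}, and then \eqref{hold} for $h$, give
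\begin{equation}\label{defect}
\|\la\tau\ra^{\f{1+\ka}2}ve\|+\|\la\tau\ra^{\f{1+\ka}2}vh\|\les\si_0^{-1/2}L^\eps\|vg\| .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:end}]
Exchanging $V$ and $V'$ if necessary, we assume $|x|\ge|y|$. Put
$$
r=|x-y|,\qquad\Phi=\phi_x+\phi_y-r\ge0,\qquad c=\ka/12 .
$$

\emph{Step 1: reductions.} Expand the symbols in \eqref{symb} in Fourier series on $z\approx\La$. The coefficients decay rapidly, and the exponentials can be absorbed into $b$ at polynomial cost. So we may assume that $g_x=e^{iz\phi_x}f$ and $g_y=e^{iz\phi_y}g$, with $f,g$ independent of $z$ and
$$
|f|\le\phi_x^{-1/2},\qquad|g|\le\phi_y^{-1/2}.
$$
The trivial bound $|J_\La|\les\La\la x\ra^{-1/2}=W^{1/2}(|t|/\La)^{1/2}\la x\ra^{-1/2}$ handles $\La\ge|t|/\La_0$. Assume from now on that $\La_0\le\La\le|t|/\La_0$. Note that
\begin{equation}\label{speed}
|t-\partial_z(t\lambda)|\approx|t|\La^{-2}=\La/W .
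\end{equation}
For fixed $\rho$, the integral in \eqref{oschigh} is therefore $O(\La^2/|t|)=O(W^{1/2}(\La/|t|)^{1/2})$, except for the $O(1)$ values of $\La$ with $|t-\rho|\approx|t|\La^{-2}$. Applying this for each $u$ with $\rho=\phi_x+\phi_y$, we see that the first Born term $[g_x,Vg_y]$ satisfies the required bound. We may thus replace $T$ by $T-V$.

\emph{Step 2: windows.} Let $\varphi(z)=t\lambda-rz$ and $L_*=\max(L_0,W^{1/2})$, where $L_0$ is a large constant and $\La_0\gg L_0$. Then $L_*\ll\La$. Let $\theta_*\in[L_*/W,2L_*/W)$ be dyadic. Split $b$ smoothly into a central piece, where $|\varphi'|\le2\theta_*$, and pieces where $\theta/2\le\pm\varphi'\le2\theta$ with dyadic $\theta>\theta_*$.

The central piece is a bump of length $L_*$. By \eqref{speed} it vanishes except for $O(1)$ values of $\La$. It contributes $O(W^{1/2}\la x\ra^{-1/2})$, by the trivial bound if $L_*=W^{1/2}$, and by \eqref{wiener} and \eqref{crude} if $L_*=L_0$.

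A noncentral piece $b_\theta$ is a bump of length $L$, where
$$
L=\min(W\theta,\La)=W\theta\nu,\qquad\nu=\min\big(1,|t|\La^{-2}\theta^{-1}\big).
$$
We have $L\ge L_0$ and $L\theta\ge L^2/W\ge1$. We claim that
\begin{equation}\label{window}
\Big|\int e^{-it\lambda}b_\theta\,[g_x,(T-V)g_y]\,dz\Big|\les W^{1/2}\la x\ra^{-1/2}\big(\nu\min(\theta,\theta^{-1})\big)^c .
\end{equation}
This suffices. For fixed $\theta$, the sum of $\nu^c$ over those $\La$ with $|t|\La^{-2}\les\theta$ is bounded. Among the other $\La$, only $O(1)$ have $b_\theta\ne0$, by \eqref{speed}. Then we sum over $\theta$.

Pick $z_1$ in the support of $b_\theta$, and let $\omega(\tau)=L\omega_0(L\tau)e^{-iz_1\tau}$. Here $\omega_0\ge0$ is smooth, has integral one, and is supported in a short interval $[0,\eps_0]$. Then $b_1=b_\theta/\widehat\omega^2$ is a bump of length $L$. Put $k(\xi)=\int e^{i(z\xi-\varphi(z))}b_1\,dz$. By the second derivative test, Plancherel's theorem and integration by parts,
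\begin{gather}
\|k\|_\infty\les W^{1/2},\qquad\|k\|\les L^{1/2},\label{k1}\\
|k(\xi)|\les_jL\,\big(L(\theta+|\xi|)\big)^{-j}\quad\text{if }|\xi|\le\theta/4\text{ or }|\xi|\ge4\theta .\label{k2}
\end{gather}
Since $L(L\theta)^{-1/2}=(W\nu)^{1/2}$, these imply
\begin{equation}\label{k3}
|k(\xi)|\les W^{1/2}(\la\xi\ra/\la\theta\ra)^{3c}.
\end{equation}

\emph{Step 3: interaction of two packets.} For $\psi$ centered at $x$ and $\psi'$ centered at $y$, let
$$
\mB(\psi,\psi')=\int e^{-it\lambda}b_1[\widehat\psi,V\widehat{\psi'}]\,dz=\iiint k(\tau+\tau'+\Phi)\,\psi[\tau]^T\alpha_2V\psi'[\tau']\,du\,d\tau\,d\tau' .
$$
Put $\eta(\si)=(L\si)^{-1}+\min(\si/\theta,\theta/\si)$. Let $\psi,\psi'$ be packets of size $1$ and widths $\si,\si'$. One of them is allowed to be only a weak packet, provided its width is $1/L$. We show that
\begin{equation}\label{bil}
|\mB(\psi,\psi')|\les W^{1/2}\la y\ra^\ka\Big(\frac{\nu\,\eta(\si)\eta(\si')\la\si\ra\la\si'\ra}{\la\theta\ra}\Big)^c .
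\end{equation}
A weak packet of size $1$ has $\int\|v\psi[\tau]\|\,d\tau\les1$. Since $\Phi\le2\phi_y$, \eqref{k3} gives
$$
|\mB|\les W^{1/2}\big(\la\si\ra\la\si'\ra\la y\ra/\la\theta\ra\big)^{3c}.
$$
We prove next that, if $\psi$ is a packet,
\begin{equation}\label{bil2}
|\mB|\les W^{1/2}\la y\ra^\ka(\nu\eta(\si))^{3c}.
\end{equation}
The same proof gives this bound with $\si'$ if $\psi'$ is a packet. The geometric mean of the three bounds is \eqref{bil}. If one function is only a weak packet, we use the bound for the other one twice, noting that $\eta\le2$ and $\eta(1/L)\ge1$.

By Plancherel's theorem $|\mB|\les(\si\si')^{-1/2}$. If $\si\ge\theta/32$, this is at most $(W\nu)^{1/2}(\theta/\si)^{1/2}$. If $\si'\ge\theta/32$, it is $O((W\nu)^{1/2}(L\si)^{-1/2})$. Both imply \eqref{bil2}. So let $\si,\si'<\theta/32$. Where $\Phi\le\theta/8$, \eqref{k2} gives $|k|\les(W\nu)^{1/2}(L\theta)^{-1/2}$, which is again enough.

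It remains to treat the set $\Phi\ge\theta/8$. Fix $\tau'$ and put $\Theta(u)=\int k(\tau+\tau'+\Phi)\psi[\tau]\,d\tau$. By \eqref{k1},
\begin{equation}\label{Th1}
\|v\Theta\|\les W^{1/2},\qquad\|vP_-^x\Theta\|\les\min(W\si,L)^{1/2}.
\end{equation}
The function $\Theta$ is the restriction of $\Xi(\rho,u)=\int k(\rho_1-\rho-r)\psi(\rho_1,u)\,d\rho_1$ to the backward cone $\rho=-\tau'-\phi_y(u)$. This convolution in $\rho$ is bounded on $L^2$, since $b_1$ is bounded. It commutes with $D_0-i\partial_\rho$ and with $P_-^x$. So $\Xi$ satisfies the equation and the bounds of a packet, with some sources $f_1,f_2$. Multiply the identity
$$
\partial_\rho|\Xi|^2+\operatorname{div}\la\alpha\Xi,\Xi\ra=2\operatorname{Re}\la i(f_1+P_-^xf_2),\Xi\ra
$$
by $v^2$, and integrate over the region below the cone. The boundary term is $2\|vP_+^y\Theta\|^2$, so
\begin{equation}\label{Th2}
\|vP_+^y\Theta\|^2\les\|v\Xi\|^2+\|vf_1\|\|v\Xi\|+\|vf_2\|\|vP_-^x\Xi\|\les\si^{-1}.
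\end{equation}
Now $2P_+^y-2P_-^x=\alpha\cdot\nabla\Phi$. Hence \eqref{Th1} and \eqref{Th2} give
$$
\big\|v|\nabla\Phi|\Theta\big\|\les(W\theta)^{1/2}(\nu\eta(\si))^{1/4}.
$$
From $r\ge(y-x)\cdot\nabla\phi_x=\phi_x-\phi_y\nabla\phi_x\cdot\nabla\phi_y$ we get $\Phi\le\f12\phi_y|\nabla\Phi|^2$. On our set, therefore,
$$
|\Theta|\les(\phi_y/\theta)^{\ka/2}\,|\Theta|^{1-\ka}\,(|\nabla\Phi||\Theta|)^\ka .
$$
By H\"older's inequality, the $L^2$ norm of $\la u\ra^{-\ka}v\Theta$ on this set is $O(W^{1/2}\la y\ra^\ka(\nu\eta(\si))^{\ka/4})$. Pairing with $V\psi'[\tau']$ and integrating in $\tau'$ proves \eqref{bil2}.

\emph{Step 4: Schwinger's formula.} Take $\eps=c^2/4$ and $\si_0\approx L^{-c/2}$. Then $8/L\le\si_0\le\tau_0$ if $L_0$ is large. Form the waves centered at $y$ from $g$ and $V$, and those centered at $x$ from $f$ and $V'$. The incident waves have transforms $\widehat\omega g_y$ and $\widehat\omega g_x$. Expand $[\widehat e_x,T\widehat e_y]$, using $T(1+KV)=(1+VK)T=V$. This shows that the integral in \eqref{window} equals
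\begin{equation}\label{schw}
\mB(e_x,h_y)-\mB(\psi_x^{sc},\psi_y^{sc})-\mB(\psi_x^{tr},\bK V\psi_y^{tr}).
\end{equation}
Let $Q=W^{1/2}\la y\ra^\ka\|vf\|\|vg\|$. By \eqref{elem}, $Q\les W^{1/2}\la x\ra^{-1/2}$.

We have $\si_0^{-1}L^{2\eps}\les L^c$. So \eqref{defect}, combined first with Plancherel's theorem and then with \eqref{k3}, gives
$$
|\mB(e_x,h_y)|\les QL^c\min\big((\nu\theta/L)^{1/2},\la\theta\ra^{-3c}\big)\les Q\big(\nu\min(\theta,\theta^{-1})\big)^c .
$$
In the last step we took the geometric mean with weights $2c$ and $1-2c$.

In the third term of \eqref{schw}, expand both trial waves by Lemma~\ref{lem:pack}(a). For each pair of pieces we have $\mB(\psi,\bK V\psi')=\mB(\bK V'\psi,\psi')$, so we may let $\bK$ act on the narrower piece. Apply Lemma~\ref{lem:pack}(b) to that piece, and then \eqref{bil}. We have $\sum_{\tilde\si}\eta(\tilde\si)^c\les1$. If the wider piece has width $\si$, the factors $(L\si')^\eps$ of the narrower ones sum to $O((L\si)^\eps)$. The second term of \eqref{schw} is estimated by \eqref{bil} directly. Both terms are thus bounded by a constant times
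\begin{equation}\label{mainsum}
Q\Big(\frac\nu{\la\theta\ra}\Big)^c\sum_{1/L\le\si\le\si_0}(L\si)^{2\eps}\eta(\si)^c\les Q\Big(\frac\nu{\la\theta\ra}\Big)^c\big(1+L^{2\eps}\si_0^c\theta^{-c}\big)\les Q\,\nu^c\theta^{-c}.
\end{equation}
This proves \eqref{window} for $\theta\ge1$.

\emph{Step 5: small $\theta$.} Let $\theta\le1$ and $\theta_1=5\theta^{1/2}$. The integral in \eqref{window} is linear in $g$, so we may assume that $g$ is supported either in $\{\Phi\le\theta_1\}$ or in $\{\Phi\ge\theta_1\}$. The first term of \eqref{schw} is already under control.

In the first case, let $\vartheta$ be the angle between $u-y$ and $x-y$. (If $x=y$, use any fixed direction.) Then $\Phi\ge\phi_y(1-\cos\vartheta)$. So on the support of $g$, either $\phi_y\le\theta_1^{1/2}$ or $|\vartheta|\les\theta_1^{1/4}$. Polar coordinates about $y$ give $\|vg\|\les\theta_1^{1/8}$. Together with \eqref{elem} this yields $\|vg\|\les\theta^{1/32}\la y\ra^{-1/4}$. Since $2c\le\f1{32}$, \eqref{mainsum} implies \eqref{window}.

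In the second case, $\psi_y^0$ is supported in the set $\rho+\phi_x(u)-r\ge\theta_1$. By finite speed of propagation, so are $\psi_y^{sc}$ and $\bK V\psi_y^{tr}$. In the last two terms of \eqref{schw}, $k$ is then evaluated only at $\xi\ge\theta_1>4\theta$. Since $L\theta_1\ge L^{1/2}$, \eqref{k2} gives $|k|\les L^{-1}$ there. By Lemma~\ref{lem:pack}, these terms are $O(L^{2\eps-1}\log L\,\la x\ra^{-1/2})$. This is enough, because $W\theta\nu=L\ge1$.
\end{proof}

\section{The weighted dispersive estimate}\label{sec:wtd}

We prove \eqref{eq:wtd}. At small energies we claim that
$$
|\mE_V(x,y)|_+\les\frac{w(x)w(y)}{\log^2\La}+(\La N)^\ka .
$$
For $\La N\ge1$ this follows from \eqref{EVb} and \eqref{free2}. For $\La N\le1$, replace $\mE_0$ by $imM_{11}$ in \eqref{EV}. The error is $O((\La N)^\ka)$ by \eqref{free2} and \eqref{mu1}, and the main term is bounded by \eqref{mu2}. Now \eqref{osclow} shows that small energies contribute at most a constant times
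$$
\sum_{\La\ll1}\frac{\La^2}{\la t\La^2\ra^{1+\ka}}\Big(\frac{w(x)w(y)}{\log^2\La}+(\La N)^\ka\Big)\les\frac{w(x)w(y)}{|t|\log^2|t|}+\frac{N^\ka}{|t|^{1+\ka/2}} .
$$
Large energies contribute $O(|t|^{-1-\ka})$ if $N\le c_0|t|$, by Lemma~\ref{lem:red}(i). If $N\ge c_0|t|$, they contribute $O(|t|^{-1})=O(N^\ka|t|^{-1-\ka})$, by Section~\ref{sec:unw}. This completes the proof of Theorems~\ref{th:kernel} and~\ref{th:main}.

\section{H\"older continuous potentials and sharpness}\label{sec:sharp}

\subsection{Proof of Theorem~\ref{th:holder}}
We write $\lessapprox$ for bounds that hold up to a factor $\La^{C\eps}$, where $\eps>0$ is arbitrary. By Lemma~\ref{lem:red} and the small energy estimates, it suffices to show that for large $\La$
\begin{equation}\label{Jh}
|J_\La|\lessapprox\La^{-s}W^{1/2}N^{-1/2}+\La N^{-1}.
\end{equation}
Let $\chi$ be a bump of length $\La$ on $z\approx\La$, equal to $1$ on the support of $b$. For $|U|\les v^2$ we have
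\begin{equation}\label{Web}
\|\chi(1+KV)^{-1}F\|_{(y)}+\|\chi KUF\|_{(y)}\lessapprox\|F\|_{(y)} .
\end{equation}
By superposition, it is enough to prove this for $F=e^{iz\phi_y}g$, with $\|vg\|$ on the right. Take $L=\La$ and $\si_0\approx\tau_0$. Then $\chi F=(\chi/\widehat\omega)\widehat{\psi^0}$ and $(1+KV)^{-1}\widehat{\psi^0}=\widehat{\psi^{tr}}-(1+KV)^{-1}\widehat e$. So \eqref{Web} follows from Lemma~\ref{lem:pack} and \eqref{defect}.

We make three reductions. First, split the kernel of $\mR_0$ in the definition of $g_y$ with the cutoff $\zeta(\La|u-u'|)$. The near part satisfies \eqref{symb} with an extra factor $\la\La\phi_y\ra^{-10}$. After multiplication by $\chi$, its norm $\|\cdot\|_{(y)}$ is $O(\La^{-1/2}\la y\ra^{-1/2})$, so it is acceptable by \eqref{wiener} and \eqref{Web}. The far part is an average of point sources with density $|d_y|$. The same applies to $g_x$. So we may assume that
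$$
|\partial_z^j\nabla_u^k(e^{-iz\phi_y}g_y)|\les\La^{-j}\phi_y^{-1/2-k},\qquad j,k\ge0,
$$
and likewise for $x$. Second, we may assume $|x|\ge\max(10|y|,100)$, by symmetry and the trivial bound $|J_\La|\les\La(\la x\ra\la y\ra)^{-1/2}$. Third, we replace $V$ by $\zeta(10|u|/|x|)V$. This changes $V$ by $O(N^{-1}\la u\ra^{-1-2\ka})$. By Lemma~\ref{lem:lap}, \eqref{elem} and the identity
\begin{equation}\label{TT}
T_1-T_2=(1-T_1K)(V_1-V_2)(1+KV_2)^{-1},\qquad T_j=V_j(1+KV_j)^{-1},
\end{equation}
it changes $J_\La$ by $O(\La/N)$.

Let $r=|x-y|$. For $|\ell|\le1$, let $u_\ell$ be the point $u$ rotated about $x$ by the angle $\ell/r$, and put $O_\ell F(u)=e^{i\ell\beta/(2r)}F(u_\ell)$. This operator commutes with $K$ and $\phi_x$ and preserves $[\cdot,\cdot]$. Moreover $\la u_\ell\ra\approx\la u\ra$ and $|O_\ell V'O_{-\ell}-V'|\les|\ell|^sv^2$. Let $F=\chi V'(1+KV')^{-1}g_x$, so that $J_\La=\int e^{-it\lambda}b\,[F,g_y]\,dz$. By \eqref{Web} and \eqref{TT},
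\begin{equation}\label{Fs}
\|v^{-2}F\|_{(x)}+|\ell|^{-s}\|v^{-2}(O_\ell F-F)\|_{(x)}\lessapprox\la x\ra^{-1/2}.
\end{equation}
For dyadic $1\le\mu\le\La$ let $\Pi_\mu=\int\mu\chi_0(\mu\ell)O_\ell\,d\ell$, where $\chi_0\in C_c^\infty(-1,1)$ is even and has integral one. Then
$$
[F,g_y]=[\Pi_1F,\Pi_1g_y]+\sum_{\mu<\La}[(\Pi_{2\mu}-\Pi_\mu)F,(\Pi_{2\mu}+\Pi_\mu)g_y]+[(1-\Pi_\La)F,(1+\Pi_\La)g_y].
$$
Only points with $|u|\le|x|/4$ are involved. We claim that on the support of the left factors
\begin{equation}\label{Pig}
\big\|v\,|\Pi_\mu g_y|_0\big\|\lessapprox(\mu/\La)^{1/2},
\end{equation}
where $|\cdot|_0$ is the Wiener norm on $z\approx\La$. Given this, \eqref{oschigh} and \eqref{Fs} yield $|J_\La|\lessapprox W^{1/2}\la x\ra^{-1/2}\sum_\mu\mu^{-s}(\mu/\La)^{1/2}$, which implies \eqref{Jh}.

Let $n(u)$ be the signed distance to the line through $x$ and $y$. Along the arcs $\ell\mapsto u_\ell$ we have
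$$
|\partial_\ell n|\approx1,\qquad|\partial_\ell\phi_y|=|n|/\phi_y,\qquad|\partial_\ell^j\phi_y|\les\phi_y^{1-j}.
$$
Split $g_y$ with the cutoff $\zeta(|n|/n_0)$, where $n_0=\La^\eps(\mu\phi_y/\La+(\phi_y/\La)^{1/2})$. Where $|n|\ge n_0$, each integration by parts in $\ell$ gains $\phi_y(\La|n|)^{-1}\max(\mu,|n|^{-1})\le\La^{-\eps}$. This part of $e^{-iz\phi_y(u)}\Pi_\mu g_y(u)$ is thus $O(\La^{-10})$, together with its $z$-derivative, and is negligible.

The other part of $g_y$ has Wiener norm $O(\phi_y^{-1/2})$ and is supported in the union of two sets. The first is a double sector at $y$ of angle $O(\La^\eps\mu/\La)$. There $\|v\phi_y^{-1/2}\|\lessapprox(\mu/\La)^{1/2}$. On the second, $|n|\les\La^\eps(\phi_y/\La)^{1/2}$, so that
$$
\phi_y^{-1/2}\les\min\big(|n|^{-1/2},\La^{\eps-1/2}|n|^{-1}\big).
$$
The integral of this over a unit arc is $\lessapprox\La^{-1/2}$. By Young's inequality, its average at scale $1/\mu$ has $L^2$ norm $\lessapprox(\mu/\La)^{1/2}$ on unit arcs, and hence on unit discs. Since $v\in L^2$, \eqref{Pig} follows. \qed

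\subsection{Proof of Theorem~\ref{th:sharp}}
For $\xi\in\R^2\setminus\{0\}$ and $z=|\xi|$, the free and distorted plane waves are
$$
\Psi_0(u,\xi)=e^{iu\cdot\xi}\Big(1,\frac{\xi_1+i\xi_2}{\lambda+m}\Big)^T,\qquad\Psi_V=(1+\mR_0V)^{-1}\Psi_0 .
$$
For $0\ne\eta\in C_c^\infty(\R^2\setminus\{0\})$ let $f_t=\int e^{it\lambda}\Psi_0\,\eta\,d\xi$. The Hessian of $\lambda$ has determinant $m^2\lambda^{-4}$. Stationary phase therefore gives, for $a\ge0$,
\begin{equation}\label{ft}
\limsup_{t\to\infty}\frac{\|w^af_t\|_{L^1}}{t\log^at}\le C\int\lambda^{-2}|\eta|\,d\xi,
\end{equation}
with $C$ independent of $\eta$. By Cook's argument, $e^{-itH}f_t$ converges in $L^2$ as $t\to\infty$ to a nonzero vector in the range of $P_{ac}$. If \eqref{eq:main} held with $w^a$ on the right for some $0\le a<2$, then \eqref{ft} would force this vector to vanish. This proves (ii).

For (i), let $B$ be a small closed disc about $(0,-1)$. Let $X$ be the set of real $V\in C^s(\R^2)$ that vanish outside $B$ and satisfy $0\le V\le\eps_0$, with $\eps_0$ small. It is a complete metric space in the $C^s$ norm.

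Every nonzero $V\in X$ has regular thresholds. Indeed, let $\psi$ be bounded with $H\psi=m\psi$. Then $\psi+\mG_0V\psi$ is annihilated by $D_m-m$ and grows at most logarithmically, so it is a constant $a\mathbf e$. Boundedness forces $\int V\psi_1=0$. On $B$ we have $|\psi-a\mathbf e|\les\eps_0\sup_B|\psi|$. If $a\ne0$, then $\operatorname{Re}(\psi_1/a)\ge\f12$ on $B$, a contradiction. So $a=0$ and $\psi=0$. The threshold $-m$ corresponds to the potential $-V$, and the same argument applies.

Suppose that \eqref{eq:main} or \eqref{eq:unw} holds for some $V\in X$ with exponent $p$. The limit of $e^{-itH}f_t$, computed as an Abel mean, is $\int\Psi_V\eta\,d\xi$. By \eqref{ft},
$$
\Big|\int\la\lambda\ra^{-p}\Psi_V(0,\xi)\eta\,d\xi\Big|\les\int\lambda^{-2}|\eta|\,d\xi ,
$$
where we used that $\Psi_V$ is continuous for $u\notin B$. Hence $|\Psi_V(0,\xi)|\les\lambda^{p-2}$. Let $F_z(V)$ be the first component of $z^{-1/2}\Psi_V(0,(z,0))$. If $p<\f52-s$, it follows that $V$ lies in one of the sets
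$$
X_n=\{V\in X:\ |F_z(V)|\le nz^{-s-1/n}\text{ for all }z\ge1\}.
$$
By Baire's theorem, it remains to show that these closed sets have empty interior.

For $z\ge1$ the operator $\mR_0$ is uniformly bounded on $L^2(B)$, and $|\mR_0(0,u)|\les z^{1/2}$ on $B$. If $V$ and $V+U$ lie in $X$, the Neumann series and the asymptotics of the Hankel function give
$$
F_z(V+U)-F_z(V)=\int_Be^{iz(|u|+u_1)}a(u)U(u)\,du+O\big((\eps_0+z^{-1})\|U\|_\infty\big).
$$
Here $a(u)$ is a nonzero constant times the first component of $|u|^{-1/2}(1-\alpha\cdot u/|u|)(1,1)^T$. It does not vanish at $(0,-1)$. Fix $0\le\chi\in C_c^\infty(B)$ with $\int a\chi\ne0$, and let
$$
U=\eps z^{-s}\chi(u)\big(1+\cos z(|u|+u_1)\big).
$$
Then $\|U\|_{C^s}\les\eps$. The phase $|u|+u_1$ has no critical point in $B$. So for small $\eps_0$ and large $z$,
$$
|F_z(V+U)-F_z(V)|\gtrsim\eps z^{-s}.
$$
A nonempty open subset of $X$ contains some $V$ with $\sup V<\eps_0$. For small fixed $\eps$ it then contains $V+U$ for all $z\ge1$. For large $z$, these two potentials cannot both lie in $X_n$. \qed

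\section{Energy estimates near a light cone}\label{sec:cone}

In this section we prove Lemma~\ref{lem:pack}. All functions are centered at $y$. Let $A\in C^2(\R)$ be positive, with
\begin{equation}\label{A}
A'<0<A'',\qquad|A'|\le MA,\qquad A''\le M|A'| .
\end{equation}
Unless an argument is shown, $A$ and its derivatives are evaluated at $\phi_y(u)-|y|$, a number of modulus at most $|u|$.

\begin{lemma}\label{lem:cone}
Let $f\in L^2_{loc}(\R;L^2)$ be supported in $\tau\ge0$. Put $\psi=\bK f$ and $I(\si)=\int_0^\si\|A^{1/2}f[\tau]\|\,d\tau$. For $\si\le100/M$ we have, with an absolute constant $C$,
\begin{equation}\label{c1}
\big\||A'|^{1/2}P_-\psi\big\|_{L^2(\tau\le\si)}\le CI(\si).
\end{equation}
If $\la f,\psi\ra_{\C^2}$ is real for $\tau\ge\si/4$, then also
\begin{equation}\label{c2}
\big\|(A'')^{1/2}\psi\big\|_{L^2(\si/2\le\tau\le\si)}\le C\si^{-1/2}I(\si).
\end{equation}
\end{lemma}

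\begin{proof}
For \eqref{c1} we may assume, by finite speed of propagation and density, that $f$ is smooth and compactly supported in $\{\tau>0,\ u\ne y\}$. In polar coordinates $(r,\vartheta)$ about $y$, write
$$
\psi=\frac1{\sqrt{4\pi r}}\sum_{n\in\mathbb Z+1/2}\begin{pmatrix}e^{i(n-1/2)\vartheta}(p_n+q_n)\\e^{i(n+1/2)\vartheta}(p_n-q_n)\end{pmatrix},
$$
and let $f_n^\pm$ be the corresponding coefficients of $f$. The $p_n$ and $q_n$ represent $P_+\psi$ and $P_-\psi$ isometrically, and they are $O(r^{1/2})$ at $r=0$. Drop the index $n$. In the variables $(\tau,r)$ the equation reads
$$
\partial_rp=\frac nrq+if^+,\qquad(2\partial_\tau-\partial_r)q=-\frac nrp+if^- .
$$
We use the weight $\tilde A=A(r+\f\tau2-|y|)\,\zeta((r+\f\tau2)/R)$, and let $R\to\infty$ at the end. It is annihilated by $2\partial_\tau-\partial_r$ and is nonincreasing in $r$. By \eqref{A}, the shift by $\tau/2\le50/M$ changes $A$ and $A'$ by bounded factors. By linearity we may treat $f^-$ and $f^+$ separately.

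If $f^+=0$, then $(2\partial_\tau-\partial_r)|q|^2+\partial_r|p|^2\le2|f^-||q|$. Integrating against $\tilde A\,dr$ and summing over $n$ gives $\|\tilde A^{1/2}P_-\psi[\tau]\|\le I(\tau)$. This implies \eqref{c1}, since $|A'|\le MA$ and $M\si\le100$.

If $f^-=0$, then $Z=\partial_r(rq)$ satisfies
$$
(2\partial_\tau-\partial_r)Z+\partial_rq+\frac{n^2}rq=-inf^+ .
$$
Multiply by $\overline Z=\overline q+r\partial_r\overline q$, take real parts, and drop the nonnegative terms $r|\partial_rq|^2$ and $n^2|q|^2/r$. This gives
$$
\tfrac12(2\partial_\tau-\partial_r)|Z|^2+\tfrac{1+n^2}2\,\partial_r|q|^2\le|n||f^+||Z| .
$$
Hence $\mathcal N(\tau)=\sum_nn^{-2}\int\tilde A|Z_n|^2dr$ satisfies $\mathcal N(0)=0$ and
$$
\mathcal N'+\tfrac12\sum_n\int|\partial_r\tilde A|\,|q_n|^2\,dr\le\|A^{1/2}f[\tau]\|\,\mathcal N^{1/2}.
$$
Thus $\mathcal N^{1/2}\le I$, and integration in $\tau$ proves \eqref{c1}.

For \eqref{c2}, multiply $\partial_\rho|\psi|^2+\operatorname{div}\la\alpha\psi,\psi\ra=2\operatorname{Re}\la if,\psi\ra$ by $B(\tau)|A'|\zeta(\rho/R)$, where $B\ge0$, and integrate. We have $\la\alpha\cdot\nabla\phi_y\,\psi,\psi\ra=|\psi|^2-2|P_-\psi|^2$, and the term with $\zeta'$ has a favorable sign. With all integrals taken against $\zeta(\rho/R)\,d\rho\,du$, we obtain
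\begin{equation}\label{energy}
\iint BA''|\psi|^2\le2\iint(B'+MB)|A'||P_-\psi|^2+2\iint B|A'|\,|\operatorname{Im}\la f,\psi\ra| .
\end{equation}
Let $B$ rise linearly from $0$ to $1$ on $[\si/4,\si/2]$, equal $1$ up to $\si$, and equal $e^{-M(\tau-\si)}$ afterwards. Then \eqref{c2} follows from \eqref{c1} as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pack}]
For a cutoff $\chi(\tau)$ we have
$$
(D_0-i\partial_\rho)(\chi\psi)=\chi\,(D_0-i\partial_\rho)\psi-2i\chi'P_-\psi .
$$
We use $\zeta(\tau/\si)$ for the narrowest packet, and $\zeta(\tau/\si)-\zeta(2\tau/\si)$ for the others. So it suffices to bound the wave, its $P_-$ part and its source on the supports of these cutoffs.

(a) For large $M_0$, let $A$ solve $A''(s)=M_0^2\la s\ra^{-2-4\ka}A(s)$ with $A(\infty)=1$ and $A'(\infty)=0$. With constants depending on $M_0$, Gronwall's inequality gives $1\le A\les\la s\ra$, and hence $A''\les\la s\ra^{-1-4\ka}\les-A'\les1$. So \eqref{A} holds for some $M\ge1$, and we take $\tau_0=1/M$. Also,
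$$
v^2\le A'',\qquad A^{1/2}|V|\le CM_0^{-1}(A'')^{1/2},
$$
with $C$ independent of $M_0$.

We have $\psi^1=\bK f$ with $f=-V(\psi^0+\psi^1)$. Since $V$ is Hermitian, $|\operatorname{Im}\la f,\psi^1\ra|\le|V\psi^0||\psi^1|$. So \eqref{energy} with $B=e^{-M\tau}$ gives
\begin{equation}\label{start}
\|(A'')^{1/2}\psi^1\|_{L^2(\tau\le4\tau_0)}\les\|v\psi^0\|\les L^{1/2}\|vg\| .
\end{equation}
Thus $I(4\tau_0)$ is finite and $I(2/L)\les\|vg\|$. For $2/L\le\si\le2\tau_0$, \eqref{c2} gives
$$
I(2\si)-I(\si)\le CM_0^{-1}\si^{1/2}\|(A'')^{1/2}\psi^1\|_{L^2(\si\le\tau\le2\si)}\le CM_0^{-1}I(2\si).
$$
Choose $M_0$ so that $1-C/M_0\ge2^{-\eps}$. Then $I(\si)\les(L\si)^\eps\|vg\|$. Now (a) follows from \eqref{c1} and \eqref{c2}, with \eqref{start} in place of \eqref{c2} for the narrowest packet.

(b) Let $f=U\psi$. By Plancherel's theorem and the uniform bound on $K$, we have $\|v\bK f\|+\|vf\|\les\si^{-1/2}$. This bounds the wave and the source in the narrowest packet. The source $f$ vanishes on the supports of the other cutoffs.

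For the remaining bounds, let $f'$ be the part of $f$ where $\la u\ra\approx R_1$, and estimate $\bK f'$ where $\la u\ra\approx R_2$. Here $R_1$ and $R_2$ are dyadic. Both sets lie in a disc $|u|\le R$ with $1\le R\approx\max(R_1,R_2)$, and
$$
I':=\int\|f'[\tau]\|\,d\tau\les R_1^{-1-2\ka}.
$$
For $\tau\le100R$, apply Lemma~\ref{lem:cone} with $A(s)=e^{-s/R}$ and $M=1/R$. For $\tau\ge20R$ we are well inside the light cone of every source point, where the kernel of $e^{-i\rho D_0}$ is $O(\rho^{-2})$. So $|\bK f'|\les\tau^{-2}RI'$ there. In either case, on the support of the cutoff of width $\tilde\si$ and within $|u|\le R$,
$$
\|P_-\bK f'\|+\tilde\si^{1/2}\|\bK f'\|\les R\min(1,R/\tilde\si)\,I'\les R^{1+\ka}\la\tilde\si\ra^{-\ka}R_1^{-1-2\ka}.
$$
The second term on the left is omitted for the narrowest packet. Multiplying by $R_2^{-1-2\ka}$ and summing over $R_1$ and $R_2$ proves (b).
\end{proof}

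\end{document}
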